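\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,sectsty}
\sectionfont{\normalsize}
\subsectionfont{\normalsize}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof:} }{\hfill$\blacksquare$\bigskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Selection of phase boundaries in 1d elastodynamics:\\
The viscosity-capillarity limit obeys the kinetic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

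\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the limit of vanishing viscosity and capillarity in one-dimensional elastodynamics with a double-well energy, for any fixed ratio of the two effects and for data near an equilibrium phase boundary.
If the material is linear in each phase, we treat bounded measurable data, globally in time.
We prove that no new phase nucleates and that a subsequence converges strongly to a weak solution whose phase boundary obeys the kinetic relation defined by the travelling waves.
For data of bounded variation the limit is unique.
For general energies we prove first order convergence to piecewise smooth solutions, and a conditional result which allows shocks.
The proofs use a relative entropy that is modified so as to be strictly dissipated at the phase boundary.
\end{abstract}

\section{Introduction}

This paper deals with the motion of phase boundaries in an elastic bar whose stored energy $W$ has two wells. The strain $u$ and the velocity $v$ satisfy
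\begin{equation}\label{hyp}
u_t-v_x=0,\qquad v_t-W'(u)_x=0,
\end{equation}
a system of mixed hyperbolic-elliptic type. A subsonic phase boundary is undercompressive, so the Rankine--Hugoniot conditions and the entropy inequality do not determine its speed.

There are two classical remedies. One is to prescribe a \emph{kinetic relation} between the speed of the phase boundary and the force driving it \cite{Tru87,AK91a}. The other, which goes back to Slemrod and Truskinovsky \cite{Sle83,Tru82}, is to accept only limits as $\eps\to0$ of solutions of
\begin{equation}\label{vc}
u_t-v_x=0,\qquad v_t-W'(u)_x=\eps\mu v_{xx}-\eps^2\gamma u_{xxx},
\end{equation}
where $\mu,\gamma>0$ are fixed. The travelling waves of \eqref{vc} define a kinetic relation \cite{AK91b}. The link between the two approaches is the expectation that the limit of \eqref{vc} obeys this relation for general initial data, see \cite{LeF02}.

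System \eqref{hyp} with a kinetic relation was solved for $BV$ data in \cite{LeF93,CC99}. Much less is known about the limit itself.
Giesselmann \cite{Gie14} showed by a modified relative entropy that a non-local model converges to \eqref{vc}. There $\eps$ is fixed, which avoids the sharp interface limit.
Riemann data were treated in \cite{JL07} for a self-similar variant of the regularization, and the stability of single travelling waves was studied in \cite{Zum00,HZ06}.
In \cite{GMWZ08} the limit is justified for piecewise smooth solutions with one nonclassical front, for parabolic regularizations and under an Evans function condition. A change of variables makes \eqref{vc} parabolic if $\gamma\le\mu^2/4$.
The compactness results of \cite{HL00} concern the hyperbolic case.
To our knowledge, convergence to a moving phase boundary has not been proved for general discontinuous data, for any double-well energy.

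We assume that $W$ is smooth and, after subtracting the Maxwell line, that
\[
W(\pm1)=W'(\pm1)=0,\qquad W>0\ \text{ on }(-1,1),\qquad c_\pm^2:=W''(\pm1)>0 .
\]
We fix $d_0\in(0,1)$ such that $W''(u)>0$ for $|u\mp1|\le d_0$. The material has \emph{linear phases} if
\begin{equation}\label{L}
W(u)=\tfrac12c_\pm^2(u\mp1)^2\qquad\text{for }|u\mp1|\le d_0 .
\end{equation}
The two moduli may differ, and $W$ is unrestricted between the wells. This class contains smoothed versions of the trilinear material of \cite{AK91a,AK91b}.

We prove three results. They hold for all $\mu,\gamma>0$ and concern data whose distance from an equilibrium phase boundary is small, but does not tend to zero with $\eps$.
\begin{itemize}
\item For linear phases, the expectation above is correct for all such data in $L^\infty$ and for all times (Theorem \ref{main}). The waves hitting the phase boundary need no regularity, and no a priori bound is assumed. For $BV$ data the whole family converges to the unique solution. On bounded time intervals the result extends to several phase boundaries and to the periodic setting of \cite{Gie14}.
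\item For general $W$, every strong limit with one-sided traces obeys the kinetic relation, provided the solutions of \eqref{vc} stay near the phase boundary profile (Theorem \ref{select}). Shocks are allowed.
\item For general $W$, solutions converge at the rate $\eps$ to piecewise smooth solutions (Theorem \ref{smooth}). This is in the spirit of \cite{GX92,GMWZ08}, but needs neither $\gamma\le\mu^2/4$ nor a spectral hypothesis.
\end{itemize}
We do not obtain an unconditional result for nonlinear phases with shocks, or for fast phase boundaries.

The main difficulty is that the phases are only metastable. An energy of order $\eps$ suffices to create a new phase, so convergence in $L^2$ cannot be propagated on its own. We need a bound in the maximum norm over a time $1/\eps$ on the scale of the interface, during which waves of fixed amplitude keep arriving. We get it from a localized relative entropy inequality in which only the \emph{incoming} waves appear as a source. Its ingredients come from other settings: shifts \cite{LV11}, a compensating term \cite{SK85}, a virial term as used for kinks \cite{KMM17}, and exponential weights \cite{PW94}.

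Section \ref{sec:tw} recalls the travelling waves. Section \ref{sec:wp} contains the linear estimates and the well-posedness results. The relative entropy is constructed in Section \ref{sec:re}, and the limit is taken in Section \ref{sec:lim}.

\subsection{Travelling waves and the kinetic relation}\label{sec:tw}

We write $U=(u,v)$, $\bar U_\pm=(\pm1,0)$ and $\la\xi\ra=1+|\xi|$. The norm of $L^2(\R)$ is $\|\cdot\|$, and
\[
\|Y\|_x:=\|Y\|_{(H^1\times L^2)(x-1,x+1)},\qquad \|Y\|_\ul:=\sup_x\|Y\|_x .
\]
The scaling $U^\eps(t,x)=U(t/\eps,x/\eps)$ reduces \eqref{vc} to the case $\eps=1$.

Let $\bar u$ be the increasing solution of $\gamma\bar u''=W'(\bar u)$ with $\bar u(\pm\infty)=\pm1$ and $\bar u(0)=0$. Put $\bar U=(\bar u,0)$, $\bar b=W''(\bar u)$ and $\cL=\bar b-\gamma\partial_\xi^2$. We fix
\begin{itemize}
\item $R\ge1$ with $|\bar u\mp1|\le d_0/2$ for $\pm\xi\ge R$;
\item smooth $\vartheta_\pm:\R\to[0,1]$, equal to $0$ for $\pm\xi\le R$ and to $1$ for $\pm\xi\ge R+1$, and $m=\sum_\pm c_\pm^{-2}\vartheta_\pm$;
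\item $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta\bar u'=1$;
\item $\chi=\cosh^{-2}(\kappa\xi)$ and its primitive $\psi=\kappa^{-1}\tanh(\kappa\xi)$, where $0<4\kappa<\min c_\pm/\sqrt\gamma$.
\end{itemize}
Since $\cL\bar u'=0$ and $\bar u'>0$, zero is the lowest eigenvalue of $\cL$. It is simple and isolated. Hence
\begin{equation}\label{coer}
\int p\,\cL p\ge C^{-1}\|p\|_{H^1}^2\ \text{ if }\int p\zeta=0,\qquad
\|r\|_{H^2}\le C\|\cL r\|+C\Big|\int r\zeta\Big|\ \text{ for }r\in H^2 .
\end{equation}
The linearized Riemann invariants which run towards a phase boundary from its right and from its left are
\[
z_\pm(U):=v\pm c_\pm(u\mp1).
\]

\begin{lemma}[Travelling waves]\label{tw}
There is $s_0\in(0,\frac12\min c_\pm)$ and, for $|s|\le s_0$, there are $P(s)$, $u_\pm(s)$ and $\phi_s$, smooth in $s$, with $\phi_0=\bar u$ and
\begin{equation}\label{prof}
W'(\phi_s)-s^2\phi_s-\mu s\phi_s'-\gamma\phi_s''=P(s),\qquad\int(\phi_s-\bar u)\zeta=0 .
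\end{equation}
For $\pm\xi\ge0$ the function $\phi_s-u_\pm(s)$ and each of its derivatives in $(s,\xi)$ are $O(\chi^2)$.
For $\bs=(s,V)$ the function $\Phi_\bs=(\phi_s,V-s\phi_s)$ is the profile of a travelling wave of \eqref{vc} with $\eps=1$ and speed $s$. If $U_\pm(\bs)$ are its end states, then $z_+(U_+(\bs))-z_-(U_-(\bs))$ depends only on $s$ and has negative derivative.
\end{lemma}

\begin{proof}
For small $(s,P)$ let $u_\pm$ be the roots of $W'(u)-s^2u=P$ near $\pm1$. We look for
$\phi=\bar u+\sum_\pm\vartheta_\pm(u_\pm\mp1)+r$ with $r\in\chi^2H^2$ and $\int r\zeta=0$.
Then \eqref{prof} is a smooth equation with values in $\chi^2L^2$. Its derivative in $(P,r)$ at the origin is $(P,r)\mapsto P(\cL m-1)+\cL r$. By the choice of $\kappa$, the operator $\cL:\chi^2H^2\to\chi^2L^2$ has kernel $\R\bar u'$, and its range consists of the functions orthogonal to $\bar u'$. Since $\int(\cL m-1)\bar u'=-2$, the implicit function theorem applies. Higher derivatives are bounded through \eqref{prof}.

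Multiplying \eqref{prof} by $\phi_s'$ and integrating gives
\begin{equation}\label{kin}
W(u_+)-W(u_-)-\tfrac12\big(W'(u_+)+W'(u_-)\big)(u_+-u_-)=\mu s\int(\phi_s')^2 .
\end{equation}
Hence $P'(0)=-\frac\mu2\int(\bar u')^2<0$. As $u_\pm'(0)=P'(0)/c_\pm^2$, the derivative in the last assertion equals $-2+P'(0)(1/c_++1/c_-)<0$ at $s=0$.
\end{proof}

Equation \eqref{kin} is the kinetic relation, and its left hand side is the driving force. By the lemma,
\begin{equation}\label{diffeo}
\bs\mapsto\big(z_-(U_-(\bs)),z_+(U_+(\bs))\big)\quad\text{is a diffeomorphism near }0 .
\end{equation}
We say that $U$ has traces $U^\pm$ on a curve $h$ if $\rho^{-1}\int_0^T\!\int_0^\rho|U(t,h(t)\pm y)-U^\pm(t)|\,dy\,dt\to0$ as $\rho\to0$, for every finite $T$ in its time interval.

\begin{definition}[Kinetic solution]
A \emph{kinetic solution} is a pair $(U,h)$ of a bounded weak solution of \eqref{hyp} and a Lipschitz curve with $|\dot h|\le s_0$, such that $|u\mp1|\le d_0$ for $\pm(x-h(t))>0$, and such that for almost every $t$ the traces of $U$ on $h$ are $U_\pm(\dot h(t),V(t))$ for some $V(t)$.
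\end{definition}

\section{Well-posedness and properties of the linear phases}\label{sec:wp}

For $c>0$, $Y=(p,w)$ and $j=\pm1$ let
\[
A_cY=(w_x,\;c^2p_x+\mu w_{xx}-\gamma p_{xxx}),\qquad\ell_jY=w+jcp,\qquad
\Gamma(t,x)=\la t\ra^{-1/2}\Big(1+\frac{x^2}{\la t\ra}\Big)^{-5}.
\]
We often use that $\int\Gamma(t,x)\,dx\le C$ and that $\Gamma(t+t',x+x')\le C\la x'\ra^{10}\Gamma(t,x)$ for $|t'|\le1$. The next lemma is a simple version of the Green's function bounds of \cite{LZ97}.

\begin{lemma}[Propagation in a linear phase]\label{ker}
Let $B(t,x)=\sum_j\int\Gamma(t,x-y+jct)\|Y\|_y\,dy$. Then for $t\ge0$
\begin{align}
\|e^{tA_c}Y\|_x&\le CB(t,x),\label{ker1}\\
\|\ell_je^{tA_c}Y\|_{L^2(x-1,x+1)}&\le C\int\Gamma(t,x-y+jct)|\ell_jY(y)|\,dy+C\la t\ra^{-1/2}B(t,x).\label{ker2}
\end{align}
\end{lemma}

\begin{proof}
The symbol of $A_c$ has the eigenvalues
\[
\lambda_j(k)=-\tfrac\mu2k^2+ijk\sqrt{c^2+(\gamma-\mu^2/4)k^2}.
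\]
For small $k$ the eigenprojections $\Pi_j(k)$ are smooth, with $\ell_j\Pi_j=\ell_j+O(k)$ and $\ell_j\Pi_{-j}=O(k)$. Let $\varphi(k)$ be a cut-off, supported in this range and equal to $1$ near $0$. The $n$-th derivative in $k$ of $\varphi\,e^{(\lambda_j-ijck)t}\Pi_j$ is bounded by $C_n\la t\ra^{n/2}e^{-\mu k^2t/4}$. Ten integrations by parts show that the kernel of $\varphi\,e^{\lambda_jt}\Pi_j$ and its $x$-derivative are bounded by $C\Gamma(t,x+jct)$. A factor $O(k)$ improves the bound by $\la t\ra^{-1/2}$. This proves both estimates for the low frequencies.

On the support of $1-\varphi$ we conjugate the symbol with $\operatorname{diag}(\sqrt{1+k^2},1)$. The result is $k^2$ times a matrix symbol of order zero whose eigenvalues lie in a compact subset of the open left half-plane. So every $k$-derivative of $(1-\varphi)$ times its exponential is $O(e^{-c_0t})$, for some $c_0>0$. The high frequency part is therefore bounded by $Ce^{-c_0t}$ on $H^1\times L^2$ with polynomial weights. By a partition of unity it contributes at most $Ce^{-c_0t}\int\la x-y\ra^{-10}\|Y\|_y\,dy\le C\la t\ra^{-1/2}B(t,x)$.
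\end{proof}

\begin{lemma}[Transversality]\label{trans}
Let $y(0)=0$, $c/2\le y'\le2c$ and $-\frac12\le n\le2$. Then $\int_0^{\sigma_1}\la\sigma\ra^n\Gamma(\sigma,\xi-y(\sigma))\,d\sigma$ is at most $C\la\xi\ra^n$, and at most $C\la\xi\ra^{-2}$ if $\xi\le0$, uniformly in $\sigma_1$.
\end{lemma}

\begin{proof}
Where $\xi/2\le y(\sigma)\le2\xi$, the numbers $\la\sigma\ra$ and $\la\xi\ra$ are comparable, and we take $y$ as the variable of integration. Elsewhere $|\xi-y(\sigma)|\ge C^{-1}(|\xi|+\sigma)$, so that $\Gamma\le C(1+|\xi|+\sigma)^{-5}$.
\end{proof}

We call a function \emph{smooth} if it is bounded together with all its derivatives. The solutions in our theorems turn out to satisfy $|u|\le2$. So we may modify $W$ outside $[-2,2]$ and assume that $W''$ is smooth in this sense.

\begin{lemma}[Well-posedness of \eqref{vc}]
For smooth data \eqref{vc} has a unique global solution which is smooth on bounded time intervals.
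\end{lemma}

\begin{proof}
Let $\eps=1$ and write $U_t=A_1U+(0,(W'(u)-u)_x)$. By \eqref{ker1} the operators $e^{tA_1}$ are uniformly bounded for $\|\cdot\|_\ul$. In this norm the last term is locally Lipschitz and grows at most linearly. The contraction principle and Gronwall's lemma give a global solution. The same argument applies to its derivatives.
\end{proof}

\begin{lemma}[Uniqueness of kinetic solutions]\label{uniq}
Assume \eqref{L}. Let $U_0\in BV_\loc$ satisfy $|U_0-\bar U_\pm|\le\delta$ for $\pm x>0$, with $\delta$ small. Then there is at most one kinetic solution with data $U_0$ and $h(0)=0$.
\end{lemma}

\begin{proof}
The Riemann invariants are constant along characteristics, and these are transversal to $h$. By Lemma \ref{tw}, $\dot h$ is a Lipschitz function of
$z_+(U_0(h+c_+t))-z_-(U_0(h-c_-t))$, and $h$ determines $U$. Uniqueness for such differential equations goes back to \cite{Bre88}; here is a direct argument.

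Let two solutions $h_1,h_2$ agree up to time $t_0$. Let $\mathcal V_\pm$ be nondecreasing functions whose increments are the variation of $z_\pm(U_0)$ on $\pm x>0$. All their jumps are $O(\delta)$. So after adding constants,
\[
\Lambda(t,y)=1-K\mathcal V_+(y+c_+t)+K\mathcal V_-(y-c_-t)
\]
lies in $[\frac12,2]$ near $(t_0,h_1(t_0))$, provided $K\delta$ is small. Suppose $h_1(t)<h_2(t)$, and let $\Delta_\pm\ge0$ be the increment of $\mathcal V_\pm(\cdot\pm c_\pm t)$ between these points. Then $|\dot h_2-\dot h_1|\le C(\Delta_++\Delta_-)$. For a large $K$ independent of $\delta$ we get, for almost every such $t$,
\[
\frac d{dt}\int_{h_1}^{h_2}\Lambda\,dy=\Lambda(t,h_2)(\dot h_2-\dot h_1)-K(c_++\dot h_1)\Delta_+-K(c_--\dot h_1)\Delta_-\le0 .
\]
By symmetry, $h_1=h_2$ for a short time after $t_0$, and hence for all times.
\end{proof}

\section{The modified relative entropy}\label{sec:re}

In this section $\eps=1$ and $W$ is general. We work in the frame $\xi=x-X(t)$ of the phase boundary. There a perturbation $Y=(p,w)$ satisfies a system of the form
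\begin{equation}\label{lin}
\begin{split}
p_t-\dot Xp_\xi-w_\xi&=\alpha(t)\bar u'+f,\qquad\qquad\int p\zeta=0,\\
w_t-\dot Xw_\xi-(bp+\mu w_\xi-\gamma p_{\xi\xi})_\xi&=g .
\end{split}
\end{equation}
The relative entropy dissipates only $\|w_\xi\|^2$, so we add two small terms to it. The operator $\cQ=(1-\partial_\xi^2)^{-1}\cL$ is bounded on $L^2$ and on $H^1$. We define
\begin{align*}
\cE[Y]&=\frac12\int\big(w^2+bp^2+\gamma p_\xi^2\big)-\theta_1\int w\,(\cQ p)_\xi+\theta\int\psi pw=:E+\theta_1K+\theta M,\\
D[Y]&=\|w_\xi\|^2+\|p_\xi\|_{H^1}^2+\int\chi(p^2+w^2).
\end{align*}

\begin{lemma}[Relative entropy rate]\label{rate}
There are $\theta_1,\beta_1,c_1,C>0$ and $0<\theta\le\frac\kappa2\min c_\pm$ with the following property. Let $Y\in C^1_tH^3_\xi$ solve \eqref{lin}, and let
\[
|\dot X|+|b-\bar b|\le\beta_1,\qquad|b_t|+|(b-\bar b)_\xi|\le\beta_1\chi+\lambda,\qquad0\le\lambda\le1 .
\]
Then $\cE$ is equivalent to $\|Y\|_{H^1\times L^2}^2$, we have $|\alpha|\le C\sqrt D+|\int f\zeta|$, and
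\begin{equation}\label{rate1}
\dot\cE+c_1D\le C\big(\lambda\|p\|^2+\|f\|^2+\|g\|^2\big)+\int(bp+\theta\psi w)f+(w+\theta\psi p)g .
\end{equation}
\end{lemma}

\begin{proof}
The equivalence follows from \eqref{coer} if $\theta_1,\theta,\beta_1$ are small. Put
\[
q=\cQ p,\qquad D_0=\|p_\xi\|_{H^1}^2+\int\chi p^2,\qquad e=\beta_1D+\lambda\|p\|^2+\|f\|^2+\|g\|^2 .
\]
In Steps 1 to 4 the constants do not depend on $\theta_1,\theta,\beta_1$. Testing \eqref{lin}$_1$ with $\zeta$ gives $\alpha=-\int(\dot Xp_\xi+w_\xi+f)\zeta$. This proves the bound for $\alpha$, and also $\alpha^2\le C(\|w_\xi\|^2+e)$.

Step 1: Since $\cL\bar u'=0$,
\[
\dot E=-\mu\|w_\xi\|^2+\frac12\int(b_t-\dot Xb_\xi)p^2+\alpha\int(b-\bar b)p\bar u'+\int(bp-\gamma p_{\xi\xi})f+wg .
\]
The second and third terms are at most $Ce$, and $\gamma|\int p_{\xi\xi}f|\le\gamma\sqrt{D_0}\|f\|$.

Step 2: We claim that $D_0\le C\|q_\xi\|_{H^1}^2$. We have $\cL p=q-q_{\xi\xi}$, hence $\int q(\bar u'-\bar u''')=0$, while $\int(\bar u'-\bar u''')=2$. Together with $|q(\xi)-q(0)|\le|\xi|^{1/2}\|q_\xi\|$ this gives
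\[
|q(\xi)|\le C\la\xi\ra^{1/2}\|q_\xi\| .
\]
The function $r=p-mq$ satisfies $\cL r=(1-\bar bm)q-q_{\xi\xi}+\gamma(mq)_{\xi\xi}$ and $\int r\zeta=0$. Here $1-\bar bm$ decays exponentially and $m'$ has compact support. So \eqref{coer} yields $\|r\|_{H^2}\le C\|q_\xi\|_{H^1}$, and the claim follows from $p=mq+r$.

Step 3: Using $\cQ\bar u'=0$ and $\int(\cL p)_\xi q_\xi=\|q_\xi\|_{H^1}^2$ we find
\[
\dot K=-\|q_\xi\|_{H^1}^2+\mu\int w_\xi q_{\xi\xi}-\int\big(\dot Xw_\xi+((b-\bar b)p)_\xi+g\big)q_\xi+\int w_\xi\,\cQ(\dot Xp_\xi+w_\xi+f).
\]
By Young's inequality and Step 2, $\dot K\le-C^{-1}D_0+C\|w_\xi\|^2+Ce$.

Step 4: Integration by parts gives
\begin{align*}
\dot M={}&-\frac12\int\chi w^2-\dot X\int\chi pw+\alpha\int\psi\bar u'w+\frac12\int(\psi b_\xi-\chi b)p^2\\
&+\int(\psi p)_\xi(\gamma p_{\xi\xi}-\mu w_\xi)+\int\psi(wf+pg)\\
\le{}&-\frac14\int\chi w^2+C\big(D_0+\|w_\xi\|^2+e\big)+\int\psi(wf+pg).
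\end{align*}

We add these estimates, choosing first $\theta_1$, then $\theta$, and finally $\beta_1$ small.
\end{proof}

Next we localize this estimate and apply it to the nonlinear problem. Let $U$ be a smooth solution of \eqref{vc} and $X$ a continuous curve with
\begin{equation}\label{conf}
\int\big(u(t,X(t)+\xi)-\bar u(\xi)\big)\zeta(\xi)\,d\xi=0,\qquad\|U(t,X(t)+\cdot)-\bar U\|_\ul\le\beta .
\end{equation}
For small $\beta$, the implicit function theorem shows that the first condition defines $X$ as long as the second holds. Moreover $\dot X\int u_x\zeta=\int v\zeta'$ and $\int u_x\zeta=1+O(\beta)$, so
\begin{equation}\label{Xdot}
|\dot X|\le C\|U(t,X(t)+\cdot)-\bar U\|_\ul .
\end{equation}
For a \emph{constant} $\bs=(s,V)$ and $a>0$ we put
\[
Y=(p,w)=U(t,X(t)+\xi)-\Phi_\bs(\xi),\qquad\omega=e^{-ar},\qquad\tilde Y=(\tilde p,\tilde w)=\omega Y,\qquad D=D[\tilde Y],
\]
where now $r(0)=0$ and $r'=\vartheta_+-\vartheta_-$.

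\begin{lemma}[Only incoming waves produce relative entropy]\label{local}
There are $\beta,a_0,c_2,C>0$ such that the following holds if \eqref{conf} is satisfied, $|\bs|\le\beta$ and $0<a\le a_0$. There is a function $\cE_a(t)$, equivalent to $\|\tilde Y\|^2_{H^1\times L^2}$ uniformly in $a$, with
\begin{equation}\label{local1}
\dot\cE_a+c_2\big(D+a\|\tilde Y\|^2\big)\le Ca\sum_\pm\int\omega^2\vartheta_\pm^2(w\pm c_\pm p)^2,\qquad|\dot X-s|^2\le CD .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\dot X-s$, $b=W''(\phi_s)$,
\[
G=W(\phi_s+p)-W(\phi_s)-W'(\phi_s)p-\tfrac12bp^2,\qquad N=\partial_pG .
\]
Then $|p|\le C\beta$, $\int p\zeta=0$ and
\begin{equation}\label{Yeq}
Y_t-\dot XY_\xi-\big(w,\;bp+N+\mu w_\xi-\gamma p_{\xi\xi}\big)_\xi=\alpha\Phi_\bs' .
\end{equation}
Since $\omega\partial_\xi=(\partial_\xi+ar')\omega$ and $\omega=1$ on the support of $\zeta$, the function $\tilde Y$ solves \eqref{lin} with $f=ar'\tilde w+f_1$ and $g=ar'b\tilde p+\omega N_\xi+g_1$, where
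\begin{align*}
f_1&=ar'\dot X\tilde p+\alpha(\omega\phi_s'-\bar u'),\\
g_1&=ar'\dot X\tilde w-\alpha s\omega\phi_s'+\mu\big((\partial_\xi+ar')^2-\partial_\xi^2\big)\tilde w-\gamma\big((\partial_\xi+ar')^3-\partial_\xi^3\big)\tilde p .
\end{align*}
Lemma \ref{rate} applies with $\lambda=0$. As $\int f\zeta=O(\beta)\alpha$, it gives $|\alpha|\le C\sqrt D$.

Write $\mathcal O$ for terms bounded by $C(\sqrt a+\beta)(D+a\|\tilde Y\|^2)$. We have $|\omega\phi_s'-\bar u'|\le C(a+\beta)\chi$ and $|N_\xi|\le C\beta(|p_\xi|+\chi|p|)$. The last two terms of $g_1$ have $L^2$ norm at most $C(a\sqrt D+a^2\|\tilde Y\|)$. Hence $\|f\|^2+\|g\|^2=\mathcal O$, and $f_1,g_1$ contribute $\mathcal O$ to the integral in \eqref{rate1}.

To remove $N$ we set $\cE_a=\cE[\tilde Y]+\int\omega^2G$; note that $|G|\le C\beta p^2$. Let $G_1$ be the derivative of $G$ in $\xi$ at fixed $p$, so $|G_1|\le C\beta\chi p^2$. By \eqref{Yeq},
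\begin{multline*}
\int\omega^2(w+\theta\psi p)N_\xi+\frac d{dt}\int\omega^2G\\
=\int\omega^2\Big[(wN+\dot XG)_\xi+\theta\psi\,(pN-G)_\xi+(\theta\psi-\dot X)G_1+\alpha\phi_s'N\Big]=\mathcal O,
\end{multline*}
since after integration by parts the derivatives fall on $\omega^2$ or on $\psi$.

What remains on the right of \eqref{rate1} is $a\int r'\big(2b\tilde p\tilde w+\theta\psi(\tilde w^2+b\tilde p^2)\big)$. On $\pm\xi>0$ we may replace $b$ by $c_\pm^2$, at the cost of $\mathcal O$. We use $\theta|\psi|\le c_\pm/2$ and
\[
\pm2c_\pm^2\tilde p\tilde w=c_\pm\big((\tilde w\pm c_\pm\tilde p)^2-\tilde w^2-c_\pm^2\tilde p^2\big).
\]
So the remaining term is at most
\[
a\sum_\pm c_\pm\int\vartheta_\pm\Big((\tilde w\pm c_\pm\tilde p)^2-\tfrac12(\tilde w^2+c_\pm^2\tilde p^2)\Big)+\mathcal O .
\]
Finally $a\int_{|\xi|\le R+1}|\tilde Y|^2=\mathcal O$. For small $a_0$ and $\beta$ all terms $\mathcal O$ are absorbed.
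\end{proof}

\section{The sharp interface limit}\label{sec:lim}

\subsection{Linear phases}

Assume \eqref{L} and let $\eps=1$. For small $\beta$, both $u$ and $\phi_s$ take values in the linear range on the support of $\vartheta_\pm$. By \eqref{Yeq}, the functions $Z^\pm(t,x)=(\vartheta_\pm Y)(t,x-X(t))$ solve
\begin{equation}\label{Z}
Z^\pm_t=A_{c_\pm}Z^\pm+S^\pm,\qquad\|S^\pm(t)\|_{X(t)+\xi}\le C\chi(\xi)\sqrt{D(t)},
\end{equation}
with $C$ independent of $a$. Indeed, $S^\pm$ consists of $\alpha\vartheta_\pm\Phi_\bs'$ and of commutator terms supported in $|\xi|\le R+1$. We write $\ell_j$ for the functionals of Section \ref{sec:wp} with $c=c_\pm$. The incoming wave on the side $\pm$ is $\ell_\pm Z^\pm$. The part of it which comes from the initial data is measured by
\[
I(t)=\sum_\pm\int_{\pm\xi>0}\omega^2\,\big|\ell_\pm e^{tA_{c_\pm}}Z^\pm(0)\big|^2(X(t)+\xi)\,d\xi .
\]
We now show that the rest of it can be absorbed.

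\begin{lemma}[Control by the free incoming waves]\label{free}
One can fix $\beta,a,\nu,C>0$ such that, if \eqref{conf} holds on $[0,t_0]$ and $|\bs|\le\beta$, then
\begin{equation}\label{free1}
\cE_a(t_0)+\int_0^{t_0}\varrho D\,dt\le C\varrho(0)\cE_a(0)+C\int_0^{t_0}\varrho I\,dt,\qquad\varrho(t):=\big(1+\nu(t_0-t)\big)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cE_a\le C(D+\|\tilde Y\|^2)$. So if $\nu\le a$ is a small fixed multiple of $a$, the left hand side of \eqref{local1} dominates $\dot\cE_a+2\nu\cE_a+\frac{c_2}2D$. We multiply by $\varrho$, use $\dot\varrho\le2\nu\varrho$, and integrate. By Duhamel's formula for \eqref{Z} it then suffices to prove
\begin{equation}\label{absorb}
a\int_0^{t_0}\varrho\int_{\pm\xi>0}\omega^2|\ell_\pm H^\pm|^2(t,X(t)+\xi)\,d\xi\,dt\le Ca\log(1/a)\int_0^{t_0}\varrho D\,dt,
\end{equation}
where $H^\pm(t)=\int_0^te^{(t-\tau)A_{c_\pm}}S^\pm(\tau)\,d\tau$, and to take $a$ small.

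By symmetry we consider the side $+$. Let $c=c_+$, $\xi\ge0$, $\sigma=t-\tau$ and $\Delta=X(t)-X(\tau)$. By \eqref{ker2} and \eqref{Z}, the $L^2$ norm of $\ell_+H^+(t)$ on the interval of radius $1$ around $X(t)+\xi$ is at most $C\int_0^tk\sqrt{D(\tau)}\,d\tau$, where
\[
k(t,\tau,\xi)=\Gamma(\sigma,\xi+\Delta+c\sigma)+\la\sigma\ra^{-1/2}\Gamma(\sigma,\xi+\Delta-c\sigma).
\]
By \eqref{Xdot} we may assume $|\dot X|\le c/2$. So Lemma \ref{trans} applies to $y=c\sigma\pm\Delta$, whether $t$ or $\tau$ is held fixed, and gives
\[
\int_0^tk\,d\tau\le C\la\xi\ra^{-1/2},\qquad\int_\tau^{t_0}(1+\nu\sigma)^2k\,dt\le C\la\xi\ra^{-1/2}(1+a\xi)^2 .
\]
Since $\varrho(t)\le(1+\nu\sigma)^2\varrho(\tau)$, the Cauchy--Schwarz inequality yields
\[
\int_0^{t_0}\varrho(t)\Big(\int_0^tk\sqrt D\,d\tau\Big)^2dt\le C\,\frac{(1+a\xi)^2}{\la\xi\ra}\int_0^{t_0}\varrho D\,d\tau .
\]
We multiply by $ae^{-2a\xi}$ and integrate over $\xi>0$ to obtain \eqref{absorb}.
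\end{proof}

For the rest of this subsection $a$, $\nu$ and $\beta$ are fixed.

\begin{lemma}[No nucleation]\label{bound}
Let the data be smooth with $\|U(0)-\bar U\|_\ul\le\delta$, and let $\delta$ be small. Then \eqref{conf} holds for all times, and
\[
|X(0)|+\sup_{t\ge0}\big(|\dot X(t)|+\|U(t,X(t)+\cdot)-\bar U\|_\ul\big)\le C\delta .
\]
\end{lemma}

\begin{proof}
The implicit function theorem gives $|X(0)|\le C\delta$. Suppose that \eqref{conf} holds on $[0,T]$, and take $\bs=0$. Then $\cE_a(0)\le C\delta^2$, and $I\le C\delta^2$ by \eqref{ker1}. Lemma \ref{free} gives
\[
\cE_a(t)+\int_{(t-1)_+}^tD\,d\tau\le C\delta^2\qquad\text{for }t\le T.
\]
This bounds $Y$ for $|\xi|\le R+3$. From \eqref{Z} and \eqref{ker1} we get
\[
\|Z^\pm(t)\|_x\le C\delta+C\sum_j\int_0^t\Gamma\big(t-\tau,\;x-X(\tau)+jc_\pm(t-\tau)\big)\sqrt{D(\tau)}\,d\tau .
\]
The kernel changes by a bounded factor on time intervals of length one, and its integral in $\tau$ is bounded by Lemma \ref{trans}. Hence $\|Y(t)\|_\ul\le C\delta$ on $[0,T]$, with $C$ independent of $T$. If $C\delta<\beta$, the assertion follows by continuity and \eqref{Xdot}.
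\end{proof}

We return to the original variables. Any $U_0$ for which $U_0-\bar U_{\operatorname{sgn}x}$ is small in $L^\infty$ is admissible in the next theorem: mollify this difference at scale $\eps$ and add $\bar U(x/\eps)$.

\begin{theorem}[Convergence for bounded data]\label{main}
Let $\mu,\gamma>0$ and assume \eqref{L}. There are $\delta_0,C>0$, depending only on $W,\mu,\gamma$, with the following property. Let $U^\eps$ solve \eqref{vc} with smooth data $U_0^\eps$ such that
\[
\|U_0^\eps(\eps\,\cdot)-\bar U\|_\ul\le\delta\le\delta_0,\qquad U_0^\eps\to U_0\ \text{ in }L^1_\loc(\R).
\]
\begin{enumerate}
\item[(a)] There are curves $h^\eps$ with $|h^\eps(0)|\le C\delta\eps$, $|\dot h^\eps|\le C\delta$ and
$\|U^\eps(t,h^\eps(t)+\eps\,\cdot)-\bar U\|_\ul\le C\delta$ for all $t\ge0$.
\item[(b)] Every sequence $\eps\to0$ has a subsequence along which $h^\eps\to h$ in $H^1_\loc([0,\infty))$ and $U^\eps(t)\to U(t)$ in $L^1_\loc(\R)$ for every $t\ge0$. The pair $(U,h)$ is a global kinetic solution with data $U_0$ and $h(0)=0$.
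\item[(c)] If $U_0\in BV_\loc$, this kinetic solution is unique and the whole family converges.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{bound} with $h^\eps(t)=\eps X(t/\eps)$. The assumptions imply $|U_0-\bar U_\pm|\le C\delta$ for $\pm x>0$, so (c) follows from (b) and Lemma \ref{uniq}.

To prove (b), choose a subsequence with $h^\eps\to h$ locally uniformly. Using \eqref{diffeo}, define $\bs(t)=(s(t),V(t))=O(\delta)$ for almost every $t$ by
\begin{equation}\label{defs}
z_\pm\big(U_\pm(\bs(t))\big)=z_\pm\big(U_0(h(t)\pm c_\pm t)\big).
\end{equation}
We compare $U^\eps$ with the travelling wave for an arbitrary constant parameter $\bs_*=(s_*,V_*)$, $|\bs_*|\le\beta$. Let $D$, $I$ and $Z^\pm$ belong to this parameter, and put
\begin{gather*}
D^\eps(t)=D(t/\eps),\qquad I^\eps(t)=I(t/\eps),\\
Z^{\pm,\eps}(t,x)=Z^\pm(t/\eps,x/\eps),\qquad\Gamma^\eps(t,x)=\eps^{-1}\Gamma(t/\eps,x/\eps).
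\end{gather*}
The functions $Z^{\pm,\eps}(0)$ converge in $L^1_\loc$ to $1_{\{\pm x>0\}}(U_0-U_\pm(\bs_*))$, and their moduli have bounded averages over intervals of length $\eps$. Also $I$ and $\cE_a(0)$ are bounded. By \eqref{free1}, so are the averages of $D^\eps$ over time intervals of length $\eps$.

Step 1: We show that for every compact interval $J\subset[0,\infty)$
\begin{equation}\label{Dlim}
\limsup_{\eps\to0}\int_JD^\eps\,dt\le C\int_J|\bs(t)-\bs_*|\,dt .
\end{equation}
By the last observation we may assume $0\notin J$. We integrate \eqref{free1} over $t_0\in J/\eps$. Since $I$ is bounded and $\varrho$ decays quadratically, this gives $\int_JD^\eps\le C\int_JI^\eps+o(1)$. By \eqref{ker2} and the exponential decay of $\omega$, for $t\in J$,
\[
I^\eps(t)\le C\sum_\pm\int\Gamma^\eps\big(t,h^\eps(t)\pm c_\pm t-y\big)\,|\ell_\pm Z^{\pm,\eps}(0,y)|\,dy+C\sqrt{\eps/t}.
\]
Here one of the two factors in the square defining $I$ was bounded by a constant. For $t\in J$ we have $\Gamma^\eps(t,\cdot)\le C_J\Gamma^\eps(1,\cdot)$, and $\Gamma^\eps(1,\cdot)$ is a multiple of an approximate identity. The maps $t\mapsto h^\eps(t)\pm c_\pm t$ are uniformly bi-Lipschitz and converge uniformly. Therefore we may replace $|\ell_\pm Z^{\pm,\eps}(0)|$ by a fixed continuous function close to its limit, with an error that is small in $L^1(J)$. It follows that the right hand side converges in $L^1(J)$ to
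\[
C\sum_\pm\big|z_\pm\big(U_0(h(t)\pm c_\pm t)\big)-z_\pm(U_\pm(\bs_*))\big| ,
\]
with $C$ independent of $J$. By \eqref{defs} this is at most $C|\bs(t)-\bs_*|$, which proves \eqref{Dlim}.

Step 2: By \eqref{local1}, $|\dot h^\eps-s_*|^2\le CD^\eps$. We divide a given time interval into small intervals $J$, and on each of them we apply \eqref{Dlim} with $\bs_*$ equal to the mean of $\bs$ over $J$. Refining the subdivision, we find $\dot h^\eps\to s$ in $L^2_\loc$. Thus $\dot h=s$.

Step 3: Fix $t>0$, a compact interval $J\subset(h(t),\infty)$ and $j=\pm1$, and write $c=c_+$. Duhamel's formula for \eqref{Z} and \eqref{ker2} give
\begin{multline*}
\int_J|\ell_jZ^{+,\eps}(t)|\,dx\le C\int_J\int\Gamma^\eps(t,x-y+jct)|\ell_jZ^{+,\eps}(0,y)|\,dy\,dx\\
+C\int_0^t\int_J\Gamma^\eps\big(t-\tau,\;x-h^\eps(\tau)+jc(t-\tau)\big)\,dx\,\sqrt{D^\eps(\tau)}\,d\tau+o(1).
\end{multline*}
The terms with the extra factor $\la t\ra^{-1/2}$ in \eqref{ker2} have gone into $o(1)$. Let
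\[
J^*=\{\tau\in[0,t]:\ h(\tau)-jc(t-\tau)\in J\}.
\]
The inner integral in the second line is bounded, and it tends to zero locally uniformly for $\tau\notin J^*$. With \eqref{Dlim} we obtain
\begin{multline}\label{bulk}
\limsup_{\eps\to0}\int_J\big|\ell_j(U^\eps(t)-U_+(\bs_*))\big|\,dx\le C\int_{(J+jct)\cap(0,\infty)}\big|\ell_j(U_0-U_+(\bs_*))\big|\,dy\\
+C\Big(|J^*|\int_{J^*}|\bs-\bs_*|\,d\tau\Big)^{1/2}.
\end{multline}
Again we subdivide $J$ and choose $\bs_*$ on each piece.

If $j=1$, or if $j=-1$ and $J\subset(ct,\infty)$, then $J^*$ is empty. We take $\bs_*=(0,V_*)$ such that $\ell_jU_+(\bs_*)$ is the mean of $\ell_jU_0$ over the translated piece. Then \eqref{bulk} shows $\ell_jU^\eps(t)\to\ell_jU_0(\cdot+jct)$ in $L^1(J)$.

If $j=-1$ and $J\subset(h(t),ct)$, the first term in \eqref{bulk} vanishes. We take for $\bs_*$ the mean of $\bs$ over $J^*$. Then \eqref{bulk} shows that $\ell_{-1}U^\eps(t)$ converges in $L^1(J)$ to the function whose value at $x=h(\tau)+c(t-\tau)$ is $\ell_{-1}U_+(\bs(\tau))$.

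Step 4: The left side of $h$ is treated in the same way. By (a), small neighbourhoods of $x=h(t)$, $x=c_+t$ and $x=-c_-t$ contribute little. So $U^\eps(t)\to U(t)$ in $L^1_\loc$, and $U$ is a bounded weak solution of \eqref{hyp} with data $U_0$. Its outgoing invariants on $h$ are those of $U_\pm(\bs(t))$ by Step 3. Its incoming invariants are those of $U_\pm(\bs(t))$ by \eqref{defs}. Since $\dot h=s$, the pair $(U,h)$ is a kinetic solution.
\end{proof}

A phase boundary of the opposite orientation is reduced to the case above by the symmetry $(u,v)(x)\mapsto(u,-v)(-x)$.

\begin{cor}[Several phase boundaries]\label{many}
Assume \eqref{L} and let $T,d>0$. Consider finitely many or periodically arranged points $x_i$ at mutual distance at least $d$, with profiles $\bar U_i=(\bar u(\pm\,\cdot),0)$ of alternating orientation. Let $U_0^\eps$ be smooth, $U_0^\eps\to U_0$ in $L^1_\loc$, and
\[
\|U_0^\eps(\eps\,\cdot)-\bar U_i(\cdot-x_i/\eps)\|_{x/\eps}\le\delta
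\]
whenever $x_i$ is a point nearest to $x$. If $\delta$ is small in terms of $T$ and $d$, then a subsequence of $U^\eps$ converges on $[0,T]$ to a weak solution of \eqref{hyp} which is a kinetic solution near each phase boundary. If $U_0\in BV_\loc$, the whole family converges.
\end{cor}

\begin{proof}
Let $(p,w)$ be the difference of two solutions with $\eps=1$, and let $\varphi=1/\cosh(x-x_0)$. As in \cite{Gie14} we use $e=\frac12(w^2+p^2+\gamma p_x^2)$. Since $W'$ is Lipschitz,
\[
\frac d{dt}\int\varphi e\le-\mu\int\varphi w_x^2+C\int\varphi\sqrt e\,(|w_x|+\sqrt e)\le C_1\int\varphi e .
\]
So if two families of data with bounded scaled norms agree on an interval of length $d/4$, then on its middle half the solutions of \eqref{vc} are exponentially close in $1/\eps$ up to time $t_1=d/(32C_1)$.

As long as the phase boundaries are $d/2$ apart, the data on each such interval extend to data which are admissible in Theorem \ref{main}, up to translation and reflection: keep the nearest profile and cut off the perturbation. Hence the assertion holds on $[0,t_1]$. At time $t_1$ the assumptions hold again, with $C\delta$ in place of $\delta$ and with convergent points $x_i^\eps$. The formulas of Step 3 preserve $BV_\loc$. We iterate finitely many times.
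\end{proof}

\subsection{General energies}

We no longer assume \eqref{L}. The next theorem shows that the bound in Theorem \ref{main}(a) forces the kinetic relation.

\begin{theorem}[Selection of the kinetic relation]\label{select}
There is $\beta_0>0$ with the following property. Let $U^\eps$ be smooth solutions of \eqref{vc} on $[0,T]$ whose rescalings satisfy \eqref{conf} with $\beta_0$ in place of $\beta$. Suppose that $h^\eps=\eps X(\cdot/\eps)\to h$ uniformly, that $U^\eps\to U$ in $L^2_\loc([0,T]\times\R)$, and that $U$ has traces $U^\pm$ on $h$. Then $(U,h)$ is a kinetic solution.
\end{theorem}

\begin{proof}
The limit is a bounded weak solution of \eqref{hyp}, with $|U-\bar U_\pm|\le C\beta_0$ for $\pm(x-h)>0$. Fix $\rho>0$, an interval $J\subset[0,T]$ and $\bs=(s,V)$ with $|\bs|\le\beta$. We use \eqref{local1} with $a=\eps/\rho$, integrate over $J/\eps$, and multiply by $\eps$. The boundary terms satisfy $\eps\cE_a\le C\eps/a=C\rho$. As $\eps\to0$ the weight $\omega^2$ becomes $e^{-2|x-h|/\rho}$. Letting first $\eps\to0$ and then $\rho\to0$, we find
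\[
\int_J\Big(|\dot h-s|^2+\sum_\pm|U^\pm-U_\pm(\bs)|^2\Big)dt\le C\int_J\sum_\pm\big|z_\pm(U^\pm)-z_\pm(U_\pm(\bs))\big|^2dt .
\]
So for almost every $t$ the integrands satisfy this inequality for a countable dense set of parameters, and by continuity for all $|\bs|\le\beta$. If $\beta_0$ is small, \eqref{diffeo} provides a parameter for which the right hand side vanishes.
\end{proof}

Finally, let $(U,h)$ be a kinetic solution on $[0,T]$, with $h(0)=0$ and traces $U_\pm(\bs(t))$. We call it \emph{piecewise smooth} if on each side it is smooth up to $h$ and constant for large $|x|$. In this case we define, in the scaled variables,
\[
U^a(t,\xi)=\Phi_{\bs(\eps t)}(\xi)+\sum_\pm\vartheta_\pm(\xi)\Big(U\big(\eps t,h(\eps t)+\eps\xi\big)-U_\pm(\bs(\eps t))\Big).
\]

\begin{theorem}[Convergence to piecewise smooth solutions]\label{smooth}
There is $\delta>0$, depending only on $W,\mu,\gamma$, with the following property. Let $(U,h)$ be a piecewise smooth kinetic solution on $[0,T]$ with $|U-\bar U_\pm|\le\delta$ for $\pm(x-h)>0$. Suppose that $U_0^\eps(\eps\,\cdot)-U^a(0)$ belongs to $H^k$ for all $k$ and is $O(\sqrt\eps)$ in $H^1\times L^2$. Then, for small $\eps$, there are curves $h^\eps$ such that on $[0,T]$
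\[
|h^\eps-h|\le C\eps,\qquad\big\|U^\eps(t)-U^a\big(t/\eps,(\cdot-h^\eps(t))/\eps\big)\big\|\le C\eps .
\]
In particular $U^\eps(t)-U(t)=O(\eps)$ in $L^1_\loc$.
\end{theorem}

\begin{proof}
We work in the scaled variables. Constants multiplying $\delta$ are independent of $U$; the others may depend on $U$ and $T$. Let $1_\eps$ be the indicator function of $\{|\xi|\le C/\eps\}$, and $s=\dot h(\eps t)$. By Lemma \ref{tw},
\[
|U^a-\bar U|\le C\delta,\qquad|U^a_\xi-\bar U'|\le C\delta\chi+C\eps1_\eps,\qquad|U^a_t|\le C\eps .
\]
The residual $\mathcal R=U^a_t-sU^a_\xi-(v^a,\,W'(u^a)+\mu v^a_\xi-\gamma u^a_{\xi\xi})_\xi$ satisfies
\[
|\mathcal R|\le C\eps\chi+C\eps^21_\eps .
\]
For $|\xi|\le R+1$ this is clear. For $\pm\xi\ge R+1$ write $U^a=U+(\Phi_\bs-U_\pm(\bs))$. The viscous and capillary terms of $U$ are $O(\eps^21_\eps)$, and the time derivative of the bracket is $O(\eps\chi)$. The nonlinear interaction of the two summands is $O(\eps\la\xi\ra\chi^2)$.

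Define $X$ by the first condition in \eqref{conf}, so that $X(0)=O(\sqrt\eps)$. Let $Y=(p,w)$ be the difference between the scaled solution at $X(t)+\xi$ and $U^a$. It solves \eqref{lin} with $\alpha=\dot X-s$, $b=W''(u^a)$ and
\[
(f,g)=\alpha(U^a_\xi-\bar U')-\mathcal R+(0,N_\xi),\qquad N=W'(u^a+p)-W'(u^a)-bp .
\]
As long as $\cE\le\sqrt\eps$, Lemma \ref{rate} applies with $\lambda=C\eps$, and $|\alpha|\le C(\sqrt D+\eps)$.

In the integral in \eqref{rate1}, the terms without $N$ contribute at most
\[
C|\alpha|\big(\delta\sqrt D+\sqrt\eps\,\|Y\|\big)+C\eps\sqrt D+C\eps^{3/2}\|Y\| .
\]
After integration by parts, $N_\xi$ contributes at most $C\sqrt D\,\|p\|_{L^\infty}\|p\|\le CD^{3/4}\|p\|^{3/2}$. Moreover
\[
\|f\|^2+\|g\|^2\le C(\delta^2+\sqrt\eps)D+C\eps^2 .
\]
For small $\delta$ and $\eps$, Young's inequality gives
\[
\dot\cE+\tfrac{c_1}2D\le C\big(\eps\cE+\eps^2+\cE^3\big)\le C(\eps\cE+\eps^2).
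\]
Since $\cE(0)\le C\eps$, Gronwall's lemma and continuity yield $\cE+\int_0^{T/\eps}D\,dt\le C\eps$ on $[0,T/\eps]$. Rescaling gives the $L^2$ estimate with $h^\eps=\eps X(\cdot/\eps)$. Finally,
\[
|h^\eps-h|\le\eps|X(0)|+\eps\int_0^{T/\eps}|\alpha|\,dt\le C\eps .
\]
\end{proof}

\begin{remark}[Non-local models]
For fixed $\eps$, the non-local models of \cite{Gie14} converge to \eqref{vc} on the circle as the width of their kernel tends to zero. Under the assumptions of that paper and of Corollary \ref{many}, they therefore have the same sharp interface limit as \eqref{vc}, provided the width tends to zero sufficiently fast compared with $\eps$. We have no explicit threshold.
\end{remark}

\begin{remark}[What remains open]
Assumption \eqref{L} is used only away from the phase boundary, through \eqref{Z} and Lemma \ref{uniq}. For nonlinear phases with shocks, Theorem \ref{select} leaves two things to be proved: the uniform bound \eqref{conf}, and strong convergence to a limit with traces. Both would follow from small uniform $BV$ bounds in the two phases, of the kind known for artificial viscosity \cite{BB05}. We do not have such bounds. For fast phase boundaries, Lemma \ref{rate} would have to be replaced, since it relies on \eqref{coer}.
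\end{remark}

\end{document}
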